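\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the conformal Skorokhod embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a centered distribution with finite variance. A theorem of Gross
says that it is the law of the $x$ coordinate of a planar Brownian motion
on leaving some simply connected domain. We give a short proof of this
theorem. The conformal map is built on the half-plane, where its
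derivative visibly has positive real part, and a single martingale limit
then yields both the exit law and the expected exit time.
\end{abstract}

\section{Introduction}

In the Skorokhod embedding problem, one is handed a centered distribution
$\mu$ with finite variance, and must stop a Brownian motion at a time of
finite mean so that its position has law $\mu$. The many known ways of
doing so are surveyed by Ob{\l}\'oj \cite{obloj}.

Gross \cite{gross} discovered that one may add a second coordinate and
stop on leaving a simply connected planar domain. His domain is the image
of the unit disc under a power series built from the Fourier coefficients
of the quantile function of $\mu$. The main difficulty is to show that
this series is one-to-one. To do so, he approximates the quantile function
by smooth functions, uses the Hilbert transform to see that the
approximating boundary curves are simple, applies the argument principle,
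and passes to the limit by Hurwitz's theorem. The boundary values are
identified by Carleson's theorem, and the exit time is controlled by a
formula of Ba\~nuelos and Carroll.

Boudabra and Markowsky extended this method to distributions with a moment
of order $p>1$ \cite{bm-remarks}, and then found a second domain with the
same exit law \cite{bm-new}. The latter paper is the closest to ours, since
the domain constructed below is theirs. Its proof also goes through
Fourier series, smooth approximation, winding numbers and Hurwitz's
theorem, and it has a logarithmic singularity to deal with as well. The
recent papers \cite{b-note,b-perimeter} quote the injectivity from
\cite{gross}.

Here we give a proof which needs none of these tools. We work on the upper
half-plane, where the harmonic extension of an increasing boundary
function increases along every horizontal line. It is therefore the real
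part of an analytic function $f$ with $\re f'>0$, and integration along a
segment shows that $f$ is one-to-one. This last step is the classical
argument of Wolff, Noshiro and Warschawski
\cite{wolff,noshiro,warschawski}. The link between monotone boundary
values and injectivity is also an old theme in function theory
\cite{robertson,kaplan,hs}. Our contribution is to use these ideas to
shorten the proof of the embedding theorem.

Throughout, the plane is $\CC$, and $T(Y,\Omega)$ denotes the first time
that a process $Y$ lies outside the open set $\Omega$.

\begin{thm}[Gross]\label{thm:main}
Let $\mu$ be a probability measure on $\R$ with mean zero and finite
variance, and let $Y$ be a planar Brownian motion started at $0$. There is
a simply connected domain $\Omega\ni0$ for which $T=T(Y,\Omega)$ is almost
surely finite and $\re Y_T$ has law $\mu$. If $\mu\neq\delta_0$, then
moreover $\E T=\Var\mu$.
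\end{thm}

The point mass has to be left out of the last assertion, because $T>0$
for every domain containing $0$. This exception was noticed in
\cite{bm-new}.

Section \ref{sec:proof} contains the entire proof. Section
\ref{sec:examples} computes some examples and shows that the same argument
covers Gross's original domain. Section \ref{sec:open} discusses heavier
tails.

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}
If $\mu=\delta_0$, take $\Omega=\CC\setminus\{iy\mid y\geq1\}$, and recall
that planar Brownian motion almost surely hits any given half-line. Assume
from now on that $\mu\neq\delta_0$.

Let $\HH=\{z\mid\im z>0\}$, let $X$ be a planar Brownian motion with
filtration $(\F_t)$, and put $\tau=T(X,\HH)$. When $X$ starts at
$z\in\HH$, the density of $X_\tau$ on $\R$ is the Poisson kernel
$\frac1\pi\im\frac1{t-z}$. We write $\E_z$ for the corresponding
expectation, and otherwise start $X$ at $i$. Then $X_\tau$ is a standard
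Cauchy variable, so $\frac12+\frac1\pi\arctan X_\tau$ is uniform on
$(0,1)$. Let $G(p)=\inf\{x\mid\mu((-\infty,x])\geq p\}$ be the quantile
function of $\mu$, and set
\[
g(t)=G\left(\tfrac12+\tfrac1\pi\arctan t\right),\qquad \xi=g(X_\tau).
\]
The function $g$ is nondecreasing and nonconstant, and $\xi$ has law
$\mu$. In particular, $g(t)/(1+t^2)$ is integrable. For $z\in\HH$, define
\[
f(z)=\frac1{\pi i}\int_\R\left(\frac1{t-z}-\frac1{t-i}\right)g(t)\,dt.
\]
The expression in parentheses is $O(1/(1+t^2))$, locally uniformly in $z$,
so $f$ is analytic and may be differentiated under the integral sign.
Clearly $f(i)=0$, and since $\mu$ is centered,
\begin{equation}\label{eq:poisson}
\re f(z)=\E_z\,g(X_\tau)-\E_i\,g(X_\tau)=\E_z\,g(X_\tau).
\end{equation}

\begin{prop}\label{prop:injective}
The function $f$ is one-to-one on $\HH$.
\end{prop}

\begin{proof}
Let $z=x+iy\in\HH$. We have
$f'(z)=\frac1{\pi i}\int_\R g(t)(t-z)^{-2}\,dt$. Since
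$\int_\R(t-z)^{-2}\,dt=0$, we may replace $g(t)$ here by $g(t)-g(x)$.
Taking real parts gives
\begin{equation}\label{eq:positive}
\re f'(z)=\frac{2y}{\pi}\int_\R
\frac{(t-x)\,\bigl(g(t)-g(x)\bigr)}{|t-z|^4}\,dt>0.
\end{equation}
Indeed, $g$ is nondecreasing and nonconstant, so the integrand is
nonnegative everywhere and positive on a half-line. Any two distinct
points $z,w\in\HH$ are joined by a segment in $\HH$, and so
\begin{equation}\label{eq:segment}
\re\frac{f(w)-f(z)}{w-z}=\int_0^1\re f'\bigl(z+s(w-z)\bigr)\,ds>0.
\end{equation}
Hence $f(w)\neq f(z)$.
\end{proof}

Thus $\Omega=f(\HH)$ is a conformal image of $\HH$, so it is a simply
connected domain, and it contains $f(i)=0$. We transfer $X$ to $\Omega$ by
L\'evy's conformal invariance theorem \cite[Theorem 7.20]{mp}:

\begin{thm}
Let $f$ be a nonconstant analytic function on a domain $U$, and let $X$ be
a planar Brownian motion started at $z\in U$. There is a planar Brownian
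motion $Y$ started at $f(z)$, possibly on a larger probability space, such
that $f(X_t)=Y_{\zeta(t)}$ for all $t<T(X,U)$, where
$\zeta(t)=\int_0^t|f'(X_s)|^2\,ds$.
\end{thm}

Take this $Y$, and let $T=T(Y,\Omega)$. For $n\geq2$ put
\[
U_n=\{z\mid |z|<n,\ \im z>1/n\},\qquad \tau_n=T(X,U_n),\qquad
T_n=T(Y,f(U_n)).
\]
The bounded open sets $U_n$ and $f(U_n)$ increase to $\HH$ and $\Omega$
respectively, so $\tau_n\uparrow\tau$ and $T_n\uparrow T$. By Proposition
\ref{prop:injective}, $f(X)$ leaves $f(U_n)$ exactly when $X$ leaves
$U_n$, so that $Y_{T_n}=f(X_{\tau_n})$. Equation \eqref{eq:poisson} and
the strong Markov property now give
\begin{equation}\label{eq:martingale}
\re Y_{T_n}=\re f(X_{\tau_n})=\E\left[\xi\mid\F_{\tau_n}\right].
\end{equation}
Since $X_\tau=\lim X_{\tau_n}$, the square-integrable variable $\xi$ is
measurable with respect to $\sigma(\bigcup_n\F_{\tau_n})$. By the
martingale convergence theorem, $\re Y_{T_n}\to\xi$ almost surely and in
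$L^2$. As $Y$ is bounded up to time $T_n$, optional stopping of
$(\re Y_t)^2-t$ gives $\E T_n=\E(\re Y_{T_n})^2$. Therefore
\[
\E T=\lim_{n\to\infty}\E T_n=\lim_{n\to\infty}\E(\re Y_{T_n})^2
=\E\xi^2=\Var\mu.
\]
In particular $T$ is almost surely finite, and by continuity
$\re Y_T=\lim\re Y_{T_n}=\xi$, which has law $\mu$.
\end{proof}

\section{Properties and examples}\label{sec:examples}

Nothing from here on is needed for Theorem \ref{thm:main}. We keep the
assumption $\mu\neq\delta_0$.

The map $z\mapsto(z-i)/(z+i)$ sends $\HH$ onto the unit disc $D$, and
sends the boundary point $t=-\cot(\theta/2)$ to $e^{i\theta}$, for
$0<\theta<2\pi$. At this point $g(t)=G(\theta/2\pi)$, which is the
boundary function used in \cite{bm-new}. So $\Omega$ is indeed the domain
of Boudabra and Markowsky. We compute two instances of it, and then turn
to the domain of \cite{gross}.

\subsection{Finitely supported distributions}

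Suppose that $\mu$ is supported on the atoms $x_0<\dots<x_m$. For
$1\leq j\leq m$, the step function $g$ jumps by $x_j-x_{j-1}$ at
$t_j=-\cot\bigl(\pi\mu((-\infty,x_j))\bigr)$. The integral for $f'$ is
then elementary, and
\[
f(z)=\frac i\pi\sum_{j=1}^m(x_j-x_{j-1})\log\frac{z-t_j}{i-t_j}
\]
is a Schwarz--Christoffel map. For the symmetric distribution on $\pm1$ we
get $f(z)=\frac{2i}\pi\log(z/i)$, and $\Omega$ is the strip
$\{w\mid|\re w|<1\}$.

\subsection{The uniform distribution}

If $\mu$ is uniform on $[-1,1]$, then $g(t)=\frac2\pi\arctan t$.
Integrating by parts and taking the residue at $t=-i$, we find
\[
f'(z)=\frac{2}{\pi^2i}\int_\R\frac{dt}{(1+t^2)(t-z)}=\frac{2i}{\pi(z+i)},
\qquad\text{so}\qquad f(z)=\frac{2i}\pi\log\frac{z+i}{2i}.
\]
In terms of $w=f(z)$, the condition $\im z>0$ reads
$\re e^{-i\pi w/2}>\frac12$. Hence
\[
\Omega=\left\{x+iy\;\middle|\;|x|<1,\
y>-\tfrac2\pi\log\left(2\cos\tfrac{\pi x}2\right)\right\},
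\]
a domain found by Mariano and Panzo \cite{mariano-panzo}.

\subsection{The symmetric domain}

Gross uses the even function $\varphi(\theta)=G(|\theta|/\pi)$ on
$(-\pi,\pi)$. His domain is $\psi(D)$, where the Taylor coefficients of
$\psi$ are the cosine coefficients of $\varphi$. In other words,
\[
\psi(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,
\varphi(\theta)\,d\theta
=\frac1\pi\int_0^\pi\frac{1-z^2}{1-2z\cos\theta+z^2}\,
\varphi(\theta)\,d\theta.
\]
Our argument applies to this map too, with a strip in place of the
half-plane.

\begin{prop}[Gross]
The function $\psi$ is one-to-one on $D$.
\end{prop}

\begin{proof}
The map $w\mapsto(1-e^w)/(1+e^w)$ is a conformal bijection from the strip
$S=\{w\mid|\im w|<\pi/2\}$ onto $D$. Substituting $\theta=2\arctan e^t$
gives
\[
k(w):=\psi\left(\frac{1-e^w}{1+e^w}\right)
=\frac1\pi\int_\R\frac{h(t)}{\cosh(t-w)}\,dt,
\qquad h(t)=G\left(\tfrac2\pi\arctan e^t\right).
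\]
Here $h$ is nondecreasing and nonconstant, and $h(t)/\cosh t$ is
integrable. Thus $\re k(x+iy)=\int_\R h(t)\,p_y(t-x)\,dt$, where
\[
p_y(s)=\frac1\pi\re\frac1{\cosh(s-iy)}
=\frac1\pi\cdot\frac{\cos y\,\cosh s}{\cosh^2s-\sin^2y}.
\]
The derivative $p_y'(s)$ has the sign of $-s$ and has integral zero. As in
\eqref{eq:positive}, it follows that
\[
\re k'(x+iy)=-\int_\R\bigl(h(t)-h(x)\bigr)\,p_y'(t-x)\,dt>0.
\]
Since $S$ is convex, \eqref{eq:segment} holds for $k$. So $k$ is
one-to-one, and hence so is $\psi$.
\end{proof}

Back in the disc, the inequality $\re k'>0$ says that
$\re[(1-z^2)\psi'(z)]<0$. Up to sign, this is the condition studied by
Hengartner and Schober \cite{hs}.

The real part of $\psi$ is the Poisson integral of $\varphi$, and
$\psi(0)=0$. The last paragraph of Section \ref{sec:proof} therefore
applies to $\psi$ on $D$, with $X$ started at $0$, $\tau=T(X,D)$,
$U_n=(1-\frac1n)D$ and $\xi=\varphi(\arg X_\tau)$. Thus Theorem
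\ref{thm:main} also holds with the domain $\psi(D)$, which is symmetric
about the real axis.

\section{Other directions and an open question}\label{sec:open}

The variance was needed only to compute $\E T$ and to deduce that $T$ is
finite. Suppose that $\mu$ is merely integrable and centered. The
construction of $f$ and equation \eqref{eq:martingale} are unchanged, and
$\re Y_{T_n}\to\xi$ almost surely. Doob's inequality for the bounded
martingale $\re Y_{t\wedge T_n}$ gives
\[
\PP\Bigl(\sup_{t\leq T_n}|\re Y_t|>a\Bigr)\leq\frac{\E|\re Y_{T_n}|}{a}
\leq\frac{\E|\xi|}{a}.
\]
Letting $n\to\infty$ and then $a\to\infty$, we see that $\re Y$ is almost
surely bounded on $[0,T)$. So $T$ is again finite, and $\re Y_T=\xi$ has
law $\mu$. Boudabra \cite{b-note} treats this endpoint case by Hardy space
methods, also using an exhaustion by subdomains, and obtains
$\E T^{1/2}<\infty$ under an additional hypothesis.

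The integral in \eqref{eq:positive} converges even for some distributions
which have no mean. For the Cauchy distribution we have $g(t)=t$, and the
formula gives $\re f'=1$. This is satisfied by $f(z)=z-i$, whose image
$\{w\mid\im w>-1\}$ does have the Cauchy exit law. The same half-plane
comes out of a formal calculation in \cite{bm-new}. This suggests the
following question, which is close to one asked in \cite{b-note}.

\begin{question}
With no moment assumptions, which probability measures on $\R$ are the law
of $\re Y_{T(Y,\Omega)}$ for some simply connected domain $\Omega\neq\CC$
containing the origin?
\end{question}

\end{document}
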